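\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cm}{{\mathfrak c}}
\newcommand{\hB}{\widehat B}
\newcommand{\hpsi}{\widehat\psi}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Loop spaces of classifying spaces for commutativity]{Power maps, commutators and loop spaces of classifying spaces for commutativity}
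\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a compact connected Lie group. Adem, Cohen and Torres Giese
proved that $G$ is a factor of $\Omega B(q,G)$, where $B(q,G)\subset BG$
is built from the tuples generating subgroups of class less than $q$.
Here this decomposition is refined. Let $h$ be the largest Coxeter
number of a simple factor of $G$, and localize at an odd prime $p$
which satisfies $h\le (p-1)^2+1$ and does not divide the order of
$\pi_1[G,G]$. Then $G\times[G,G]$ is a factor of $\Omega B(2,G)$, and
in fact the $i$--th factor in the mod $p$ decomposition of $G$ splits
off $\min(i,p-1)$ times. The same is true for every $q$ if $p$ does not
divide the order of the Weyl group. In the stated range the commutator
map $E(2,G)\to B[G,G]$ has a section after looping, which answers at
these primes a question of Antol\'in-Camarena, Gritschacher and
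Villarreal. For split extensions of finite groups by tori an exact
criterion for such a section is obtained, and it can fail at any given
prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group and $q\ge 2$ an integer. The tuples in
$G$ which generate a subgroup of nilpotency class less than $q$ form a
simplicial subspace of the bar construction. Its realization
$B(q,G)\subset BG$ was introduced by Adem, Cohen and Torres Giese
\cite{ACT}, along with the restriction $E(q,G)\to B(q,G)$ of the
universal bundle. The smallest of these spaces, $B(2,G)$, classifies
bundles with commuting transition functions \cite{AG}. One of the
principal results on their homotopy type is the decomposition
\begin{equation}\label{eq:ACT}
\Omega B(q,G)\simeq G\times \Omega E(q,G)
\end{equation}
of \cite{ACT}, Theorem 6.3. It gives no information on the second
factor, and the aim of this article is to split that factor further,
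one prime at a time.

Suppose that $G$ is connected, with Weyl group $W$, and let $h$ be the
largest Coxeter number of a simple factor (with $h=1$ for a torus). Let
$p$ be an odd prime such that
\begin{equation}\label{eq:range}
h\le (p-1)^2+1\qquad\text{and}\qquad p\nmid |\pi_1[G,G]|.
\end{equation}
These conditions hold if $p\nmid |W|$, but they are much weaker. For
$SU(n)$ they ask for $p\ge 1+\sqrt{n-1}$ instead of $p>n$, and for the
exceptional groups they hold whenever $p\ge 7$. At such a prime there
is a classical decomposition $G\simeq X_1\times\dots\times X_p$, where
$X_1$ is a torus and, for $i\ge2$, the factor $X_i$ carries the
cohomology generators of dimension $2d-1>1$ with $d\equiv i$ mod $p-1$.
The main result, Theorem \ref{thm:main}, is a $p$--local equivalence
$$\Omega B(2,G)\simeq X_1\times X_2^{\,2}\times X_3^{\,3}\times\dots
\times X_{p-1}^{\,p-1}\times X_p^{\,p-1}\times Y$$
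for some space $Y$. If $p\nmid|W|$ there is such an equivalence for every
$\Omega B(q,G)$. In particular the factor $G$ in \eqref{eq:ACT} can be
enlarged to $G\times[G,G]$, whereas a further copy of $[G,G]$ is in
general impossible.

The second copy of $[G,G]$ is detected by the commutator map
$\cm\colon E(2,G)\to B[G,G]$ of Antol\'in-Camarena, Gritschacher and
Villarreal. They showed that $\Omega\cm$ has a section up to homotopy
when $G=SU(2)$, and asked whether this is so for all compact Lie groups
(\cite{AGV}, Question 21). Villarreal \cite{Vil} proved that $\cm$ is
an isomorphism on $\pi_2$ for connected $G$. He also found a section
for those extensions of finite groups by tori in which the identity
component of $[G,G]$ consists of single commutators. It is shown below
that a section exists at every prime satisfying \eqref{eq:range}. For
the infinite classical groups more was known: \eqref{eq:ACT} deloops
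\cite{AGLT}, and Gritschacher \cite{Gri} proved that
$B(2,U)\simeq\prod_{j\ge1}BU\langle 2j\rangle$. Theorem \ref{thm:main}
can be viewed as a counterpart of the latter result in finite rank and
for all Lie types.

Section \ref{sec:power} introduces the method, which is to construct
maps into $B(2,G)$ on which the $k$--th power operation acts through a
prescribed polynomial in $k$. In Section \ref{sec:normalizer} such maps
are obtained from the normalizer of a maximal torus, and this suffices
when $p\nmid|W|$. Most of the work concerns primes dividing $|W|$. The
classical groups are treated in Section \ref{sec:classical} by means of
configurations of orthonormal frames. The exceptional groups are
treated in Section \ref{sec:exceptional}, using the Cayley plane for
$E_6$ and Galois symmetry for $E_7$ and $E_8$. The decompositions are
assembled in Section \ref{sec:product}. Section \ref{sec:disconnected}
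deals with disconnected groups. It contains an exact criterion for
split extensions of finite groups by tori (Theorem \ref{thm:toral}),
which shows that at every prime some hypothesis on $G$ is needed.

\section{Power Maps and Their Effect in Cohomology}\label{sec:power}

This section sets up the bookkeeping used in all the later
constructions. Through Section \ref{sec:product}, $p$ is an odd prime,
and cohomology has coefficients in $\F_p$ unless others are shown. Once
constructed, spaces are localized at $p$ by the $\Zp$--completion of
\cite{BK}. A connected space with $H_1(-;\Zp)=0$ then becomes simply
connected and keeps its $\Zp$--homology (\cite{BK}, VII.3.2). Note that
$B(q,G)$ is simply connected for connected $G$, since its first
filtration is $\Sigma G$. The adjoint of this inclusion is the natural
map $\sigma\colon G\to\Omega B(q,G)$ which gives \eqref{eq:ACT}.

Raising commuting tuples to the $k$--th power defines a map
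$\psi_k\colon B(2,G)\to BG$ for each $k\in\Z$ (compare \cite{Gri}). The
composite $\Omega\psi_k\circ\sigma$ is the $k$--th power map of $G$.
Since $\psi_k$ is equivariant for conjugation, it extends to the Borel
construction.

\begin{defin}
Let $\hB(G)=EG\times_G B(2,G)$, and let $\hpsi_k$ be the composite
$$\hB(G)\xrightarrow{1\times\psi_k}EG\times_G BG\simeq B(G\rtimes G)
\longrightarrow BG,$$
where the last map is induced by multiplication.
\end{defin}

These constructions are natural in $G$ and preserve products. The map
$\hpsi_0$ is the bundle projection, and $\hpsi_k$ restricts to $\psi_k$
on its fibre. The base point of $B(2,G)$ gives a section
$j\colon BG\to\hB(G)$ with $\hpsi_k j\simeq 1$ for all $k$. For the
circle, $\hB(S^1)=BS^1\times BS^1$ and $\hpsi_k^*c_1=x+ky$, where $x,y$
is a basis of $H^2(\hB(S^1);\Z)$.

Now let $G$ be compact and connected, without $p$--torsion in its
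homology. Then $H^*(BG)$ is polynomial on classes of dimension $2d$,
where $d$ runs through the \textsl{degrees} of $G$, the largest of which
is $h$. The algebra $H^*(G)$ is exterior on their suspensions. Say that
$d=1$ has \textsl{index} $1$, and that $d\ge2$ has index
$i\in\{2,\dots,p\}$ if $d\equiv i$ mod $p-1$. Let $\PP_i\subset H^*(G)$
be spanned by the suspension classes with $d$ of index $i$, and put
$$m_i=\min(i,p-1).$$
As a space $G$ is the product of $[G,G]$ and a torus $X_1$. By
Mimura--Nishida--Toda \cite{MNT} and Wilkerson \cite{Wil},
$[G,G]\simeq X_2\times\dots\times X_p$, where $H^*(X_i)$ is the exterior
algebra on the image of $\PP_i$. Write $\iota_i\colon X_i\to G$ and
$\pi_i\colon G\to X_i$ for the inclusions and projections. Any map
$X_i\to G$ which carries $\PP_i$ isomorphically onto the
indecomposables of $H^*(X_i)$ will be called a \textsl{factor
inclusion}. The product of factor inclusions, one for each $i$, is an
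equivalence $\prod X_i\to G$.

For the rest of this section $G$ is in addition semisimple. The letters
$\ell,\ell_1,\ell_2,\dots$ always stand for polynomials $a+bk$ with
$a,b\in\Z$.

\begin{defin}\label{def:type}
A \textsl{type} is a sequence $f=(f_d)_{d\ge2}$ of functions
$\Z\to\F_p$. A based map $\mu\colon M\to G$, with adjoint
$\bar\mu\colon\Sigma M\to BG$, \textsl{admits} the type $f$ if there is
a map $u\colon\Sigma M\to\hB(G)$ such that
$$u^*\hpsi_k^*c=f_d(k)\,\bar\mu^*c\qquad
\text{for all $k$, $d$ and all $c\in H^{2d}(BG)$.}$$
The map $\mu$ is \textsl{full} if, for any polynomials $F_i\in\F_p[k]$
of degree at most $m_i$, it admits the type with $f_d=F_i$ for $d$ of
index $i$. The group $G$ is full if its identity map is full.
\end{defin}

\begin{lem}\label{lem:formal}
Let $\mu\colon M\to G$ and $\mu'\colon M'\to G$ be based maps.
\begin{enumerate}
\item If $\mu$ is full, then so are its composite with any map into $M$,
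its composite with any homomorphism out of $G$, and its extension
$\Omega\bar\mu\colon\Omega\Sigma M\to G$.
\item If $\mu$ and $\mu'$ are full, so is their product $M\times M'\to G$.
\item If $\mu$ admits all the types $(\ell_1\ell_2^{\,d-1})_d$, then it is full.
\item If $\mu$ admits all the types $(\ell^{\,d})_d$ and $\PP_p=0$, then it is full.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is naturality; for the last claim precompose $u$ with the
evaluation $\Sigma\Omega\Sigma M\to\Sigma M$. The sum of two maps out of
a suspension induces the sum in cohomology. This gives (2), and it
shows that the types admitted by $\mu$ form a vector space.

If $d$ has index $i$, then $\ell_1\ell_2^{\,d-1}=\ell_1\ell_2^{\,i-1}$
as functions to $\F_p$. Multiplying both linear polynomials by
$\lambda$ multiplies this function by $\lambda^i$. Linear combinations
over $\lambda\in\F_p^\times$ therefore isolate a single index. For
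$r\le p-1$ the powers $(k+a)^r$ span the polynomials of degree at most
$r$ over $\F_p$. Taking $r=i-1$ gives (3), and the same argument with
$r=i$ gives (4).
\end{proof}

In particular $G$ is full as soon as some equivalence $M\to G$ is full.
The next lemma allows one to replace $X_i$ by a complex of small
dimension. It is a form of the retraction property of low rank
$H$--spaces due to Cohen--Neisendorfer \cite{CN} and Theriault
\cite{The}, and the first condition in \eqref{eq:range} is the range
which occurs in \cite{The}. Observe that if the degrees of $G$ are
distinct and $h\le(p-1)^2+1$, then $\dim\PP_i\le p-1$ for all $i$.

\begin{lem}\label{lem:retract}
Suppose that $\dim\PP_i\le p-1$.
\begin{enumerate}
\item The space $\Sigma X_i$ has a wedge summand $S_i$ of dimension at
most $2h$ such that the adjoint of
$\Sigma X_i\to S_i\to\Sigma X_i\xrightarrow{\bar\iota_i}BG$ is a factor
inclusion.
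\item Let $A$ be a connected finite $p$--local complex and
$\alpha\colon A\to G$ a full map such that
$\alpha^*\colon\PP_i\to\widetilde H^*(A)$ is an isomorphism. Then there
is a full factor inclusion $X_i\to G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive root mod $p$, and let $\varphi$ be the
self-map of $X_i$ obtained from the $\zeta$--th power map of $G$. With
$I=\widetilde H^*(X_i)$, it acts on $I^r/I^{r+1}$ by $\zeta^r$, and
$I^p=0$. So the generalized eigenspace for $\zeta$ is complementary to
$I^2$, and $I^2$ is the sum of the other generalized eigenspaces. By
the usual telescope construction, $\Sigma X_i$ splits as a wedge which
realizes this decomposition. Let $S_i$ be the summand for $\zeta$. Its
cohomology lies in even dimensions at most $2h$, and the projection onto
it induces the identity on $I/I^2$. This proves (1).

In (2) the reduced cohomology of $A$ is concentrated in odd dimensions,
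so its products vanish. Hence $\Sigma(\pi_i\alpha)$ followed by the
projection to $S_i$ is an equivalence, and $\Sigma(\pi_i\alpha)$ has a
left inverse. Let $\tau\colon X_i\to\Omega\Sigma A$ be its adjoint. The
map $\mu=\Omega\bar\alpha\circ\tau$ is full, and
$\mu\pi_i\alpha\simeq\alpha$. Therefore $\mu^*\colon\PP_i\to I/I^2$ is
injective, and so it is an isomorphism.
\end{proof}

\section{The Normalizer of a Maximal Torus}\label{sec:normalizer}

Let $G$ be compact and connected, with maximal torus $T$ and normalizer
$N$. By Tits \cite{Tits} there is a finite subgroup
$\widetilde W\subset N$ mapping onto $W$ with kernel a $2$--group. Put
$\Gamma=T\rtimes\widetilde W$, and for $a\in\Z$ define a homomorphism
$\rho_a\colon\Gamma\to G$ by $\rho_a(t,w)=t^aw$. The map $\rho_1$ has
image $N$ and its kernel is a finite $2$--group. Since $W$ is generated
by involutions, $\rho_1$ identifies $B\Gamma$ with $BN$ after
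localization, and this space is simply connected.

\begin{lem}\label{lem:normalizer}
For each $\ell$ there is a map $j_\ell\colon B\Gamma\to\hB(G)$ such that
$$j_\ell^*\,\hpsi_k^*c=\ell(k)^d\,(B\rho_1)^*c\qquad
\text{for all $c\in H^{2d}(BG;\Q)$.}$$
\end{lem}

\begin{proof}
The inclusion $BT\subset B(2,G)$ gives a map
$B(T\rtimes N)\simeq EN\times_N BT\to\hB(G)$, on which $\hpsi_k$ is
induced by $(t,n)\mapsto t^kn$. For $\ell=a+bk$, precompose with the
homomorphism $\Gamma\to T\rtimes N$ given by $(t,w)\mapsto(t^b,t^aw)$.
Then $\hpsi_kj_\ell\simeq B\rho_{\ell(k)}$. The formula follows by
restriction to $BT$, which is injective in rational cohomology.
\end{proof}

\begin{prop}\label{prop:normalizer}
Let $G$ be semisimple.
\begin{enumerate}
\item If $G$ has no $p$--torsion and $\PP_p=0$, then every map
$X_i\to G$ which factors through $\Omega BN\to\Omega BG\simeq G$ is full.
Here $BN$ is localized before looping.
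\item If $p\nmid|W|$, then $G$ is full.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), compose the map $\Sigma X_i\to BN\simeq B\Gamma$ with $j_\ell$.
Neither $BG$ nor $\Sigma X_i$ has torsion, so the identity in Lemma
\ref{lem:normalizer} gives the corresponding identity mod $p$ on
$\Sigma X_i$. Now apply Lemma \ref{lem:formal}(4).

If $p\nmid|W|$, then $G$ has no $p$--torsion, and $BN\to BG$ is an
equivalence because both spaces have cohomology $H^*(BT)^W$. A degree of
index $p$ would be odd and at least $p$. Odd degrees occur only in
types $A_{n-1}$ and $D_n$, where they are at most $n<p$, and in type
$E_6$, where they are $5$ and $9$ while $p\ge7$. None of these has index
$p$, so (1) applies.
\end{proof}

\section{The Classical Groups}\label{sec:classical}

For the classical groups the required maps will be constructed stably
and then compressed to finite rank. Let $(V,V_1)$ be one of the pairs
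of inner product spaces
$$(\C^n,\C),\qquad(\HH^n,\HH),\qquad(\R^{2n+1},\R^2),$$
and accordingly let $G$ be $U(n)$, $Sp(n)$ or $SO(2n+1)$. In the first
case put $e=2$ and $\nu_d=1$. In the other two put $e=4$ and
$\nu_d=1+(-1)^d$. Then $2h=en$. The classes $c_d$ and $\ch_d$ refer to
the standard complex representation of $G$.

\begin{lem}\label{lem:compress}
Let $K$ be a connected finite complex of dimension at most $2h$, and
let $g$ be a stable map from $K$ to $\hB(S^1)$. Then there is a map
$u\colon K\to\hB(G)$ such that, in rational cohomology,
$$u^*\hpsi_k^*\ch_d=\frac{\nu_d}{d!}\,g^*\big((x+ky)^d\big)\qquad
\text{for all $k$ and all $d\ge1$.}$$
\end{lem}

\begin{proof}
Write $I(V)$ for the isometry group of $V$. A model for $\hB(I(V))$ is
the space of pairs $(U,b)$, where $U\subset V\otimes_\R\R^\infty$ is a
subspace isomorphic to $V$ and $b\in B(2,I(U))$. Pairs with mutually
orthogonal subspaces have a direct sum, and under this operation the
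vector bundles classified by $\hpsi_k$ add.

Let $\LL\subset\hB(I(V_1))$ consist of the pairs for which $b$ comes
from the identity component of $I(U)$. Its base point is
$(V_1\otimes e_1,*)$, with $e_1$ the first basis vector of $\R^\infty$.
In the three cases $\LL$ is
$$\hB(S^1),\qquad\hB(Sp(1)),\qquad EO(2)\times_{O(2)}BSO(2).$$
In each case $\widetilde H_s(\LL;\Zp)=0$ for $s<e$. For $Sp(1)$ this
follows from the equivalence $E(2,Sp(1))\simeq S^4\vee\Sigma^4\R P^2$
of \cite{low}. For $O(2)$ it holds because $\LL$ has the double cover
$\hB(S^1)$, and the deck transformation negates $x$ and $y$. The
standard circle in $I(V_1)$ gives a map $\hB(S^1)\to\LL$, under which
$\hpsi_k^*\ch_d$ pulls back to $\nu_d(x+ky)^d/d!$.

Let $\EE_r(V)$ be the Stiefel manifold of $r$--tuples
$(\phi_1,\dots,\phi_r)$ of isometric embeddings $V_1\to V$ with
mutually orthogonal images. Form the configuration space
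$$C(V)=\coprod_{r\ge0}\EE_r(V)\times_{\Sigma_r}\LL^r\Big/\sim,$$
in which an embedding labelled by the base point is deleted. Send the
configuration $(\phi_1,\dots,\phi_r;l_1,\dots,l_r)$ to the pair
$$\bigoplus_{s=1}^r(\phi_s\otimes1)(l_s)\ \oplus\
\Big(\big(\textstyle\sum_s\phi_sV_1\big)^\perp\otimes e_1,\ *\Big).$$
This respects the identifications, and so it defines a map
$C(V)\to\hB(I(V))$. In the real case, follow it by the map induced by
the projection $O(2n+1)\to SO(2n+1)$, which does not affect rational
characteristic classes.

Put $V_\infty=V\oplus V_1\oplus V_1\oplus\cdots$. The spaces
$\EE_r(V_\infty)$ are contractible and $\Sigma_r$--free, and $\LL$ is
connected. Hence $C(V_\infty)\simeq Q\LL=\Omega^\infty\Sigma^\infty\LL$
(see \cite{CMT}). Filter $C(V)$ and $C(V_\infty)$ by $r$. The cofibre of
the map on $r$--th quotients is
$$\big(\EE_r(V_\infty)_+/\EE_r(V)_+\big)\wedge_{\Sigma_r}\LL^{\wedge r}.$$
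For $r\le n$ the reduced $\Zp$--homology of $\EE_r(V)$ vanishes below
dimension $e(n-r+1)-1$; in the real case this uses that $p$ and
$\dim V$ are odd. For $r>n$ the manifold $\EE_r(V)$ is empty. The reduced
homology of $\LL^{\wedge r}$ vanishes below dimension $er$. It follows
that $H_s(C(V_\infty),C(V);\Zp)=0$ for $s<e(n+1)$. After localization
both spaces are simply connected, and the pair is at least
$(2h+1)$--connected. So the map $K\to Q\LL$ determined by $g$ compresses
into $C(V)$, and this defines $u$.

The classes $\hpsi_k^*\ch_d$ on the spaces $C(V')$, for
$V\subset V'\subset V_\infty$ of finite dimension, are compatible. They
define a rational class on $Q\LL$. Under the sum map $\LL^r\to Q\LL$ it
pulls back to the sum of the classes $\hpsi_k^*\ch_d$ of the $r$
factors. The sum maps detect $H^*(Q\LL;\Q)$, so this class is the
infinite loop extension of the class on $\LL$. The formula follows.
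\end{proof}

\begin{prop}\label{prop:classical}
The groups $SU(n)$, $Sp(n)$ and $SO(2n+1)$ are full if
$h\le(p-1)^2+1$.
\end{prop}

\begin{proof}
Let $P=\Sigma\C P^{h-1}$ and $K=\Sigma P=S^2\wedge\C P^{h-1}$. Let
$\omega$ and $z$ be the two-dimensional integral generators for $S^2$
and $\C P^{h-1}$. Given $\ell_1$ and $\ell_2$, there is a map
$S^2\times\C P^{h-1}\to\hB(S^1)$ which pulls $x+ky$ back to
$\ell_1(k)\omega+\ell_2(k)z$ for all $k$. Let $g$ be its restriction to
the stable summand $K$ of the product. Then
$$g^*\big((x+ky)^d\big)=d\,\ell_1(k)\ell_2(k)^{d-1}\,\omega z^{d-1}
\qquad(d\ge2).$$
On a suspension $c_d=(-1)^{d-1}(d-1)!\ch_d$. So Lemma
\ref{lem:compress} provides a map $u$ with
\begin{equation}\label{eq:chern}
u^*\hpsi_k^*c_d=(-1)^{d-1}\nu_d\,\ell_1(k)\ell_2(k)^{d-1}\,\omega z^{d-1}.
\end{equation}
This holds over $\Zp$, as $K$ has no torsion.

The inclusion $E(2,SU(n))\to E(2,U(n))$ is an equivalence (\cite{Vil},
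Proposition 1). Hence $\hB(SU(n))\to\hB(U(n))$ is an isomorphism on
$\pi_s$ for $s\ge3$. The cells of $K$ other than the base point have
dimension at least four, so in the unitary case $u$ lifts, and from now
on $G=SU(n)$ in that case.

Let $\alpha\colon P\to G$ be adjoint to $\hpsi_0u$ for
$\ell_1=\ell_2=1$. The classes $c_d$ with $2\le d\le h$ and $\nu_d\ne0$
are polynomial generators of $H^*(BG)$. By \eqref{eq:chern} and Lemma
\ref{lem:formal}(3), the map $\alpha$ is full. The space $P$ is a wedge
$P_2\vee\dots\vee P_p$, where $P_i$ has the cells of dimension $2d-1$
with $d$ of index $i$ \cite{MNT}. Whenever $\PP_i\neq0$, formula
\eqref{eq:chern} shows that $\alpha^*\colon\PP_i\to\widetilde H^*(P_i)$
is an isomorphism. Lemma \ref{lem:retract}(2) now gives a full factor
inclusion for every $i$.
\end{proof}

\begin{prop}\label{prop:spin}
For $m\ge3$ the groups $SO(m)$ and $Spin(m)$ are full if
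$h\le(p-1)^2+1$.
\end{prop}

\begin{proof}
Let $\chi\in H^{2n}(BSO(2n);\Z)$ be the Euler class. The first step is
to show that, given $\ell_1,\dots,\ell_n$, there is a class
$v\in\pi_{2n}\hB(SO(2n))$ which vanishes in $\hB(SO(2n+1))$ and
satisfies
$$\langle\hpsi_k^*\chi,v\rangle=2^{2n-1}\ell_1(k)\cdots\ell_n(k).$$
Conjugation by a reflection is an automorphism $\theta$ of $SO(2n)$
which negates $\chi$ and becomes inner in $SO(2n+1)$. Passing from a
class $v'$ to $v'-\theta_*v'$ therefore doubles the Euler numbers and
ensures the vanishing. For $n=1$, start from the class in
$\pi_2\hB(S^1)$ on which $x+ky$ takes the value $\ell_1(k)$. For $n>1$,
the classes for $1$ and $n-1$ give a map
$$S^2\times S^{2n-2}\to\hB(SO(2))\times\hB(SO(2n-2))\to\hB(SO(2n)).$$
It is null on both axes, because the two factors lie in subgroups
$SO(3)$ and $SO(2n-1)$. So it factors through a class $v'$ on $S^{2n}$,
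and $v=v'-\theta_*v'$ is as required.

The Pontryagin classes of $\hpsi_kv$ vanish. Hence the map
$S^{2n-1}\to SO(2n)$ adjoint to $\hpsi_0v$, for $\ell_1=\dots=\ell_n=1$,
is full by Lemma \ref{lem:formal}(3). The groups $SO(2n-1)$ and $SO(2n)$
have the same $h$, and the product map
$SO(2n-1)\times S^{2n-1}\to SO(2n)$ is an isomorphism on
indecomposables. With Proposition \ref{prop:classical}, this shows that
$SO(m)$ is full for $m$ of either parity.

Finally choose $r\equiv0$ mod $4$ with $r\equiv1$ mod $p$. The map
$g\mapsto\tilde g^{\,r}$, where $\tilde g\in Spin(m)$ is either lift of
$g\in SO(m)$, is a homomorphism on each abelian subgroup. It induces a
map
$$\hB(SO(m))\simeq ESpin(m)\times_{Spin(m)}B(2,SO(m))\to\hB(Spin(m)),$$
whose composite with $\hpsi_k$ is $\hpsi_{rk}$ under the equivalence
$BSpin(m)\simeq BSO(m)$. As $rk\equiv k$ mod $p$, the group $Spin(m)$ is
full.
\end{proof}

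\section{The Exceptional Groups}\label{sec:exceptional}

For an exceptional group, the condition $h\le(p-1)^2+1$ means that
$p\ge5$ for $G_2$, $F_4$, $E_6$ and that $p\ge7$ for $E_7$, $E_8$. There
is then no $p$--torsion. The prime $p$ divides $|W|$ only for $E_6$ at
$5$, and for $E_7$ and $E_8$ at $7$. These three cases are the subject
of this section, and the groups are taken to be simply connected.

\begin{prop}\label{prop:E6}
The group $E_6$ is full at the prime $5$.
\end{prop}

\begin{proof}
The degrees of $E_6$ are $2,6,8,12$, which are those of $F_4$, together
with $5$ and $9$, which have index $5$. The restriction
$H^*(E_6)\to H^*(F_4)$ is onto \cite{Har}, and the inclusion of $F_4$
is full by Proposition \ref{prop:normalizer}(2). It remains to find a
full factor inclusion of $X_5$.

Let $H=Spin(9)\subset F_4$, let $Z=F_4/H$ be the Cayley plane, and let
$\kappa\colon Z\to BH$ be the classifying map. Take $\Gamma$ for $F_4$
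with $T\subset H$, and let $\Gamma_H=\rho_1^{-1}(H)$. Then
$B\Gamma\simeq BF_4$ and $B\Gamma_H\simeq BH$, and the maps $j_\ell$ for
the two groups are compatible. Since $Z\to BF_4$ is null, the map
$j_{\ell_2}\kappa\colon Z\to\hB(H)$ becomes null in $\hB(F_4)$.

The group $H$ lies in $Spin(10)\subset E_6$, which is centralized by a
circle. Using the class in $\pi_2\hB(S^1)$ on which $x+ky$ takes the
value $\ell_1(k)$, form the map
$$S^2\times Z\to\hB(S^1)\times\hB(H)\to\hB(E_6).$$
It is null on $Z$ by the previous paragraph. It is null on $S^2$ because
$\pi_2\hB(S^1)$ is generated by the images of $\pi_1S^1$ under $j$ and
$\sigma$, while $\pi_1E_6=0$. So it factors through a map
$u\colon S^2\wedge Z\to\hB(E_6)$. If $c\in H^{2d}(BE_6)$ restricts to
$\sum_r t^r\otimes c^{(r)}$ on $BS^1\times BH$, then Lemma
\ref{lem:normalizer} gives
$$u^*\hpsi_k^*c=\ell_1(k)\ell_2(k)^{d-1}\,\omega\otimes\kappa^*c^{(1)}.$$
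Therefore the map $\alpha\colon\Sigma Z\to E_6$ adjoint to $\hpsi_0u$,
for $\ell_1=\ell_2=1$, is full.

The representation of $E_6$ of dimension $27$ splits under $Spin(10)$
into summands of dimensions $1,10,16$, on which the circle has weights
$4,-2,1$. Over $Z$ the last summand gives the complexified tangent
bundle $\tau$, and the sum of all three is trivial. So the bundle
associated to $\bar\alpha$ has Chern character
$27+3\omega(\ch\tau-16)$. Its Chern classes are
$c_d=\pm3\,\omega\,s_{d-1}(\tau)$ for $d\ge2$, where $s_r$ is the
$r$--th power sum of the Chern roots. By \cite{BH}, \S19, the total
Pontryagin class of $Z$ is $1+6a+39a^2$ for a generator $a$ of
$H^8(Z;\Z)$. Newton's formulas give $s_4(\tau)=-24a$ and
$s_8(\tau)=-168a^2$. Thus $c_5$ and $c_9$ are non-zero mod $5$, and
$\alpha^*\colon\PP_5\to\widetilde H^*(\Sigma Z)$ is an isomorphism.
Lemma \ref{lem:retract}(2) completes the proof.
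\end{proof}

For the rest of this section $p=7$, and $G$ is $E_7$ or $E_8$. The
degrees $d_1<d_2<\cdots$ are all even, with $d_1=2$, $d_2\ge6$ and
$h\le30$. Let $F$ be the localization of $G/N$. It is the homotopy fibre
of the localized map $BN\to BG$ (\cite{BK}, II.5.1). It is simply
connected and rationally acyclic, so its homotopy groups are finite
$7$--groups and it is also the $7$--completion of $G/N$.

For the split form of $G$, the covering $G_\C/T_\C\to G_\C/N_\C$ and its
deck transformations are defined over $\Q$. By Sullivan's Galois
symmetry \cite{Sul}, an element of $\mathrm{Gal}(\overline\Q/\Q)$ induces
compatible self-equivalences $\Psi$ of the $7$--completions of $G/T$
and $G/N$, which realize its action on \'etale cohomology. On
$H^2(G/T)$ the action is by the cyclotomic character or its inverse,
and $H^2(G/T)$ generates $H^*(G/T)$. The element can thus be chosen so
that $\Psi$ acts on $H^{2w}(G/T)$ by $\zeta^w$, where $\zeta$ generates
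$\F_7^\times$.

The \textsl{eigenvalues} of $\Psi$ on a finite abelian $7$--group $M$
are by definition those on $M/7M$. They are the same as those on the
subgroup of elements killed by $7$, and they include those on any
invariant subquotient. An eigenvalue $\zeta^w$ in dimension $n$ is said
to have \textsl{defect} $2w-n\in\Z/12$.

\begin{lem}\label{lem:homology}
Every eigenvalue of $\Psi$ on $\widetilde H^n(F)$ is a power of $\zeta$,
and its defect is represented by an integer $s\ge0$ with
$$n\ge11,\qquad n\ge8+3s,\qquad n\ge11s-8.$$
\end{lem}

\begin{proof}
The spectral sequence $H^r(W;H^{2w}(G/T))\Rightarrow H^{r+2w}(G/N)$ is
Galois equivariant, and the term displayed has eigenvalue $\zeta^w$ and
defect $-r$. Let $R=H^*(BT)$. Since $7$ is odd and is not a torsion
prime, $R^W$ is polynomial on a regular sequence of classes of
dimensions $2d_i$, and $H^*(G/T)$ is the quotient of $R$ by this
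sequence \cite{Dem}. The Koszul resolution gives a spectral sequence
$$H^a(W;R)\otimes\Lambda^t\Rightarrow H^{a-t}(W;H^*(G/T)),$$
where $\Lambda^t$ is the $t$--th exterior power of the span of these
classes. The row $a=0$ is the Koszul complex of $R^W$, and it
contributes only the unit.

The root lattices of $E_7$ and $E_8$ contain those of $A_7$ and $A_8$
with indices $2$ and $3$. The resulting subgroup $\Sigma_7\subset W$ has
index prime to $7$, and it permutes a basis of $H^2(BT)$, namely the
roots $e_i-e_8$ or $e_i-e_9$ respectively. The stabilizer of a monomial
in this basis is either $\Sigma_7$ or a group of order prime to $7$.
The cohomology of $\Sigma_7$ now shows that, for $a>0$, the group
$H^a(W;R)$ vanishes unless $a=12c-\epsilon$ with $c\ge1$ and
$\epsilon\in\{0,1\}$. A contribution from $H^a(W;R)\otimes\Lambda^t$ has
defect $s=\epsilon+t$, and it lies in dimension
$$n\ge12-\epsilon+\sum_{i\le t}(2d_i-1).$$
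The inequalities follow, since $2d_1-1=3$ and $2d_i-1\ge11$ for $i\ge2$.
\end{proof}

\begin{lem}\label{lem:homotopy}
For $n\le58$, no eigenvalue of $\Psi$ on $\pi_nF$ has defect zero.
\end{lem}

\begin{proof}
The Goodwillie tower of the identity converges for the simply connected
space $F$. Its $m$--th layer is the infinite loop space of
$(\partial_m\wedge F^{\wedge m})_{h\Sigma_m}$, where $\partial_m$ is a
wedge of spheres of dimension $1-m$ (\cite{Goo}, \cite{Joh}). As $F$ is
$10$--connected, only the layers with $m\le5$ contribute to $\pi_nF$.
For these $m$ the order of $\Sigma_m$ is prime to $7$. So every
eigenvalue on $\pi_nF$ occurs on one of the stable homotopy groups
$\pi^S_{n+m-1}(F^{\wedge m})$ with $m\le5$.

In positive dimensions $b<82$, the $7$--primary stable stem is $\Z/7$ if
$b\equiv-1$ mod $12$, and it is zero otherwise. By the
Atiyah--Hirzebruch spectral sequence the eigenvalue is therefore a
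product of eigenvalues on groups $\widetilde H_{n_i}(F;\F_7)$, for
$1\le i\le m$, where
$$n=\sum n_i-(m-1)+b.$$
Here either $b=0$, or $b\ge11$ and $b\equiv-1$ mod $12$. Put $\delta=0$
in the first case and $\delta=1$ in the second. With $s_i$ as in Lemma
\ref{lem:homology}, the defect is represented by
$$s=\sum s_i+(m-1)+\delta.$$
If $m=5$, the inequalities $n_i\ge8+3s_i$ give $n\ge24+3s$. If $m\le4$,
the inequalities $n_i\ge11s_i-8$ give $n\ge11s+12-20m\ge11s-68$. In
both cases $s\le11$.

So defect zero forces $s=0$, whence $m=1$ and $b=0$. The eigenvalue then
occurs on the finite group $H_n(F;\Z)$. It consequently occurs on
$H_{n+1}(F;\F_7)$, where it has defect $11$. By Lemma
\ref{lem:homology} this requires $n+1\ge113$, a contradiction.
\end{proof}

\begin{prop}\label{prop:E78}
The groups $E_7$ and $E_8$ are full at the prime $7$.
\end{prop}

\begin{proof}
Let $X$ be the $7$--completion of $G/T$, and let $g_n\colon X\to P_nF$
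be the natural map to the $n$--th Postnikov section of $F$. Then $g_n$
is null for $n\le59$, by the following induction. If $g_{n-1}$ is null,
then $g_n$ lies in the kernel of $[X,P_nF]\to[X,P_{n-1}F]$, which is
naturally a quotient group of $H^n(X;\pi_nF)$. Moreover $g_n$ is fixed
under conjugation by $\Psi$. For $n$ odd this cohomology group is zero.
For $n$ even, conjugation by $\Psi$ does not have the eigenvalue $1$ on
it, by Lemma \ref{lem:homotopy}. In either case $g_n$ is null.

Let $BN\to B'\to BG$ be the fibrewise Postnikov section with fibre
$P_{59}F$. The connecting map $G\to P_{59}F$ factors through $g_{59}$,
so it is null. Hence $\Omega B'\to G$ has a section, which means that
$\Sigma G\to BG$ lifts to $B'$. The fibre of $BN\to B'$ is
$59$--connected, and the complexes $S_i$ of Lemma \ref{lem:retract}(1)
have dimension at most $60$. So each map $S_i\to\Sigma G\to BG$ lifts to
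$BN$, and the factor inclusions of that lemma factor through
$\Omega BN$. All degrees are even, so $\PP_7=0$, and Proposition
\ref{prop:normalizer}(1) shows that these factor inclusions are full.
\end{proof}

\section{Product Decompositions of $\Omega B(q,G)$}\label{sec:product}

The results obtained so far will now be assembled. For $q>2$ the power
maps are not all defined, but the following lemma provides enough of
them.

\begin{lem}\label{lem:nilpotent}
Let $G$ be compact and connected of rank $r$, and let $k$ be divisible
by $|W|^{1+r(q-2)}$. Then $\psi_k$ extends to a map $B(q,G)\to BG$.
\end{lem}

\begin{proof}
It suffices to show that the $k$--th power map is a homomorphism on
each closed subgroup $A$ of class less than $q$. By Borel and Serre
\cite{BS}, a closed nilpotent subgroup normalizes some maximal torus
$T$. Put $w=|W|$ and $D=A\cap T$, so that $[A:D]$ divides $w$.

An element of $A$ acts on $D$ by an automorphism $\gamma$ with
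$\gamma^w=1$ and $(\gamma-1)^{q-1}=0$. The first relation shows that
$w(\gamma-1)$ is a multiple of $(\gamma-1)^2$ in $\Z[\gamma]$. Iterating
gives $w^{q-2}(\gamma-1)=0$. So the $w^{q-2}$--th powers in $D$ are
central in $A$. Since $D$ is the product of a torus and at most $r$
finite cyclic groups, the index of the center $Z(A)$ divides
$w^{1+r(q-2)}$. Finally, the map $a\mapsto a^{[A:Z(A)]}$ is the transfer
homomorphism $A\to Z(A)$.
\end{proof}

In homogeneous coordinates, the simplices of $E(2,G)$ are the tuples
$(g_0,\dots,g_n)$ for which the elements $g_{s-1}^{-1}g_s$ commute. The
commutator map $\cm\colon E(2,G)\to B[G,G]$ of \cite{AGV} sends such a
tuple to $([g_0,g_1],\dots,[g_{n-1},g_n])$, where
$[g,g']=g^{-1}g'^{-1}gg'$. By \cite{AGV}, Remark 11, its composite with
$B[G,G]\to BG$ is homotopic to the projection $E(2,G)\to B(2,G)$
followed by $\psi_{-1}$.

\begin{thm}\label{thm:main}
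Let $G$ be a compact connected Lie group, and localize at an odd prime
$p$ such that $h\le(p-1)^2+1$ and $p\nmid|\pi_1[G,G]|$.
\begin{enumerate}
\item If $q=2$, or if $p\nmid|W|$ and $q\ge2$ is any integer, then there
are a space $Y$ and a homotopy equivalence
$$\Omega B(q,G)\simeq\prod_{i=1}^pX_i^{\,\min(i,\,p-1)}\times Y.$$
In particular $G\times[G,G]$ is a factor of $\Omega B(q,G)$.
\item The map $\Omega\cm\colon\Omega E(2,G)\to[G,G]$ has a section up to
homotopy. Thus, if $\Phi$ is the homotopy fibre of $\cm$, then
$$\Omega B(2,G)\simeq G\times[G,G]\times\Omega\Phi.$$
\end{enumerate}
\end{thm}

\begin{proof}
The universal covering of $[G,G]$ is a $p$--local equivalence. Its
simple factors have no $p$--torsion, and they are full by Propositions
\ref{prop:normalizer}, \ref{prop:classical}, \ref{prop:spin},
\ref{prop:E6} and \ref{prop:E78}. By Lemma \ref{lem:formal}, the group
$[G,G]$ is full.

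Suppose that $s\colon M\to\Omega\hB(G)$ is adjoint to a map realizing a
type with $f_d(0)=0$ for all $d$. The loop product
$s\cdot(\Omega(j\hpsi_0)\circ s)^{-1}$ realizes the same type. It is
annihilated by $\Omega\hpsi_0$, so it lifts to $\Omega B(2,G)$.
Consequently, for $1\le r\le m_i$ there are maps
$s_{i,r}\colon X_i\to\Omega B(2,G)$ such that
$$(\Omega\psi_k\circ s_{i,r})^*\xi=k^r\,\iota_i^*\xi$$
for all $k$ and all suspension classes $\xi\in H^*(G)$. For $i=1$ the
map $\sigma\iota_1$ has this property.

Let $X=\prod_iX_i^{m_i}$, and let $\alpha\colon X\to\Omega B(q,G)$ be
the loop product of the $s_{i,r}$. For $1\le l\le p-1$ choose
$k_l\equiv l$ mod $p$ such that $\psi_{k_l}$ is defined on $B(q,G)$.
When $q>2$ this is possible by Lemma \ref{lem:nilpotent}. Let
$\beta\colon\Omega B(q,G)\to X$ have the coordinates
$\pi_i\circ\Omega\psi_{k_l}$, for $1\le l\le m_i$. On the
indecomposables of index $i$, the map $\beta\alpha$ acts through the
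Vandermonde matrix $(l^r)_{1\le l,r\le m_i}$, which is invertible mod
$p$. So $\beta\alpha$ is a mod $p$ cohomology isomorphism of a
$p$--local $H$--space of finite type, and hence an equivalence. Let $Y$
be the homotopy fibre of $\beta$. Loop multiplication gives a map
$X\times Y\to\Omega B(q,G)$ which is an isomorphism on homotopy groups.
As $m_i\ge2$ for $i\ge2$, this proves (1).

By naturality it suffices to prove (2) when $G=[G,G]$. Choose
$s\colon G\to\Omega B(2,G)$ realizing the type $f_d(k)=k(k-1)/2$ for the
identity of $G$. The map
$$s'=s\cdot(\sigma\circ\Omega\psi_1\circ s)^{-1}$$
is annihilated by $\Omega\psi_1$, so it lifts to a map
$s''\colon G\to\Omega E(2,G)$. Since $f_d(1)=0$ and $f_d(-1)=1$, the
composite $\Omega\cm\circ s''\simeq\Omega\psi_{-1}\circ s'$ induces the
identity on $H^*(G)$. It is therefore an equivalence, which yields the
section. The decomposition follows from \eqref{eq:ACT}.
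\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}(1), the group
$\pi_{n+1}B(q,G)\otimes\Zp$ contains
$(\pi_nG\oplus\pi_n[G,G])\otimes\Zp$ as a direct summand for every
$n\ge1$.
\end{cor}

\begin{exm}
If $p>n$, then $\prod_{d=1}^n(S^{2d-1})^d$ is a factor of
$\Omega B(q,U(n))$ for every $q$. The exponents agree with the ranks of
the groups $\pi_{2d}B(2,U)\cong\Z^d$ found in \cite{Gri}. At the prime
$7$ one has $E_8\simeq X_2\times X_6$, with generators in dimensions
$3,15,27,39$ and $23,35,47,59$. Here $X_2^{\,2}\times X_6^{\,6}$ is a
factor of $\Omega B(2,E_8)$.
\end{exm}

\begin{exm}
For $G=SU(n)$ with $n\ge2$, or $G=Sp(n)$, Theorem 6.1 of \cite{ACT} shows
that the first non-zero reduced rational cohomology group of $B(2,G)$
is $H^4\cong\Q^2$. So $\pi_3\Omega B(2,G)$ has rank two, and a third
copy of $G$ cannot be split off, even rationally.
\end{exm}

\begin{rem}
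For simply connected $G$, the natural goal is part (2) of Theorem
\ref{thm:main} at all odd primes. This is not proved here, and the
bound on $h$ is not claimed to be optimal. For the classical groups the
maps constructed in Section \ref{sec:classical} exist at every odd
prime, and the bound enters only through Lemma \ref{lem:retract}.
\end{rem}

\section{The Commutator Map for Disconnected Groups}\label{sec:disconnected}

In this section $G$ is any compact Lie group, $G_0$ is its identity
component, and $p$ is any prime. The map $\Omega\cm$ is onto on path
components (\cite{AGV}, Proposition 9). So the existence of a section
is a question about the map of identity components
$\Omega_0E(2,G)\to[G,G]_0$. Say that $\Omega\cm$ \textsl{splits at $p$}
if the localization of this map has a section up to homotopy.

The following construction is a variant of those in \cite{Vil}. Let
$(g_t,g'_t)$ be a path in $G\times G$ whose two end points are commuting
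pairs. The edges $(1,g_t)$, $(g_t,g_t')$ and $(1,g'_t)$ sweep out a
cylinder in $E(2,G)$, and its ends are capped by the $2$--simplices
$(1,g_t,g'_t)$ for $t=0,1$. The map $\cm$ carries the resulting sphere,
up to sign, to the class of the loop $[g_t,g_t']$ in
$\pi_1[G,G]=\pi_2B[G,G]$.

If a finite group $C$ acts on a lattice $L$, write
$N_C=\sum_{g\in C}g$ for the norm on $L$. Its kernel is the intersection
of $L$ with $\sum_{g\in C}(g-1)(L\otimes\R)$.

\begin{prop}
Suppose that $p$ is odd, that $G_0$ satisfies \eqref{eq:range}, and that
$p\nmid|\pi_0G|$. Then $\Omega\cm$ splits at $p$.
\end{prop}

\begin{proof}
Let $\pi=\pi_0G$, and let $L$ be the fundamental group of the torus
$G_0/[G_0,G_0]$. Let $S$ be the subtorus with lattice $\ker N_\pi$. The
quotient of $G/[G_0,G_0]$ by $S$ has a center of finite index, and hence
a finite commutator subgroup. Thus $[G,G]_0/[G_0,G_0]=S$.

For $g\in G$ and a based loop $g'_t$ in $G_0$, the loop $[g,g'_t]$ lifts
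to $\Omega E(2,G)$. The images of these loops in $L$ generate
$\sum_{g\in\pi}(g-1)L$, which contains $|\pi|\cdot\ker N_\pi$.
Multiplying suitable lifts gives a map $S\to\Omega_0E(2,G)$ whose
composite to $S$ is a $p$--local equivalence. Its product with the
section for $G_0$ gives a map $S\times[G_0,G_0]\to\Omega_0E(2,G)$. The
composite of this map with $\Omega\cm$ is an isomorphism on $p$--local
homotopy groups.
\end{proof}

For split extensions by a torus there is a complete answer. Call a
group \textsl{bicyclic} if it is abelian and can be generated by two
elements. These subgroups play a similar role in the work of Bogomolov
and Barge on fields of invariants (see \cite{Bar}).

\begin{thm}\label{thm:toral}
Let $G=T\rtimes\pi$, where $T$ is a torus and $\pi$ is finite, and let
$L=\pi_1T$. The image of $\cm_*\colon\pi_2E(2,G)\to\pi_1[G,G]=\ker N_\pi$
is
$$L'=\sum_{C\subset\pi\ \mathrm{bicyclic}}\ker N_C.$$
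Hence $\Omega\cm$ splits at $p$ if and only if $p$ does not divide the
index of $L'$ in $\ker N_\pi$.
\end{thm}

\begin{proof}
Put $\mathfrak t=L\otimes\R$. Let $g,g'\in\pi$ commute, and let
$C=\langle g,g'\rangle$. In $\mathfrak t\rtimes\pi$, the commutator of
$(v,g)$ and $(v',g')$ is a linear function of
$(v,v')\in\mathfrak t^2$, with image
$(g-1)\mathfrak t+(g'-1)\mathfrak t$. This image meets $L$ in
$\ker N_C$. Given $\lambda\in\ker N_C$, choose $v,v'$ for which the
commutator is $\lambda$. The path $((tv,g),(tv',g'))$ projects to a path
in $G\times G$ with commuting end points, and its commutator loop
represents $\lambda$. So the image of $\cm_*$ contains $L'$.

The lattice $L'$ contains $(g-1)L$ for every $g\in\pi$. Therefore
$\widetilde G=(\mathfrak t/L')\rtimes\pi$ is a central extension of $G$,
and the commutator of lifts is a well-defined continuous map
$G\times G\to\widetilde G$. By the previous paragraph, lifts of commuting
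elements commute. So any lift of a simplex of $E(2,G)$ is a simplex of
$E(2,\widetilde G)$, and the formula for $\cm$ defines a map
$E(2,G)\to B\widetilde G$ over $BG$. As $\pi_1\widetilde G=L'$, the
image of $\cm_*$ is contained in $L'$.

Finally, $[G,G]_0$ is a torus. A map from a connected loop space to a
torus has a $p$--local section precisely when it is onto on $p$--local
fundamental groups.
\end{proof}

\begin{exm}\label{exm:toral}
Let $\pi=(\Z/p)^3$ and $L=\Z[\pi]/(N_\pi)$, so that $\ker N_\pi=L$. The
augmentation $\varepsilon$ induces a surjection $L\to\Z/p^3$. If
$\lambda\in\Z[\pi]$ represents an element of $\ker N_C$, then
$N_C\lambda$ is a multiple of $N_\pi$, and so $[\pi:C]$ divides
$\varepsilon(\lambda)$. Every bicyclic subgroup of $\pi$ is proper, so
$p$ divides $[L:L']$. Thus $\Omega\cm$ does not split at $p$ for
$G=T\rtimes\pi$.
\end{exm}

\begin{rem}
In Example \ref{exm:toral} the group $[G,G]=T$ has dimension $p^3-1$,
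while the single commutators form a subset of dimension $p^3-p$. So
there is no conflict with \cite{Vil}. The preprint \cite{GTV} asserts
that $\Omega\cm$ splits for all compact Lie groups with abelian identity
component; the example shows that this does not hold in that
generality.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACT} A. Adem, F. R. Cohen and E. Torres Giese,
\emph{Commuting elements, simplicial spaces and filtrations of
classifying spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{152}
(2012), 91--114; arXiv:0901.0137.

\bibitem{AG} A. Adem and J. M. G\'omez, \emph{A classifying space for
commutativity in Lie groups}, Algebr. Geom. Topol. \textbf{15} (2015),
493--535.

\bibitem{AGLT} A. Adem, J. M. G\'omez, J. A. Lind and U. Tillmann,
\emph{Infinite loop spaces and nilpotent K-theory}, Algebr. Geom.
Topol. \textbf{17} (2017), 869--893.

\bibitem{low} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal,
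\emph{Classifying spaces for commutativity of low-dimensional Lie
groups}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020),
433--478.

\bibitem{AGV} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal,
\emph{Higher generation by abelian subgroups in Lie groups}, Transform.
Groups \textbf{28} (2023); arXiv:2009.12257.

\bibitem{Bar} J. Barge, \emph{Cohomologie des groupes et corps
d'invariants multiplicatifs}, Math. Ann. \textbf{283} (1989), 519--528.

\bibitem{BH} A. Borel and F. Hirzebruch, \emph{Characteristic classes
and homogeneous spaces I}, Amer. J. Math. \textbf{80} (1958), 458--538.

\bibitem{BS} A. Borel and J.-P. Serre, \emph{Sur certains sous-groupes
des groupes de Lie compacts}, Comment. Math. Helv. \textbf{27} (1953),
128--139.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy Limits,
Completions and Localizations}, Lecture Notes in Math. 304, Springer,
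1972.

\bibitem{CMT} F. R. Cohen, J. P. May and L. R. Taylor, \emph{Splitting
of certain spaces $CX$}, Math. Proc. Cambridge Philos. Soc. \textbf{84}
(1978), 465--496.

\bibitem{CN} F. R. Cohen and J. A. Neisendorfer, \emph{A construction
of $p$-local $H$-spaces}, Lecture Notes in Math. 1051, Springer, 1984,
351--359.

\bibitem{Dem} M. Demazure, \emph{Invariants sym\'etriques entiers des
groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973),
287--301.

\bibitem{GTV} J. O. G\'omez, V. Torres-Castillo and B. Villarreal,
\emph{On the commutator length of compact Lie groups},
arXiv:2309.02344.

\bibitem{Goo} T. G. Goodwillie, \emph{Calculus III: Taylor series},
Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{Gri} S. Gritschacher, \emph{The spectrum for commutative
complex $K$-theory}, Algebr. Geom. Topol. \textbf{18} (2018),
1205--1249.

\bibitem{Har} B. Harris, \emph{Suspensions and characteristic maps for
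symmetric spaces}, Ann. of Math. \textbf{76} (1962), 295--305.

\bibitem{Joh} B. Johnson, \emph{The derivatives of homotopy theory},
Trans. Amer. Math. Soc. \textbf{347} (1995), 1295--1321.

\bibitem{MNT} M. Mimura, G. Nishida and H. Toda, \emph{Mod $p$
decomposition of compact Lie groups}, Publ. Res. Inst. Math. Sci.
\textbf{13} (1977), 627--680.

\bibitem{Sul} D. Sullivan, \emph{Genetics of homotopy theory and the
Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem{The} S. D. Theriault, \emph{The odd primary $H$-structure of
low rank Lie groups and its application to exponents}, Trans. Amer.
Math. Soc. \textbf{359} (2007), 4511--4535.

\bibitem{Tits} J. Tits, \emph{Normalisateurs de tores I. Groupes de
Coxeter \'etendus}, J. Algebra \textbf{4} (1966), 96--116.

\bibitem{Vil} B. Villarreal, \emph{On the second homotopy group of the
classifying space for commutativity in Lie groups}, arXiv:2110.13109.

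\bibitem{Wil} C. Wilkerson, \emph{Self-maps of classifying spaces},
Lecture Notes in Math. 418, Springer, 1974, 150--157.

\end{thebibliography}

\end{document}
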